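# A short proof of large-data stability of stationary outflow for the full compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan, Wang and Zou proved that a weak non-degenerate stationary solution of the outflow problem for a viscous heat-conducting gas is asymptotically stable under large $H^1$ perturbations, for every adiabatic exponent. We give a short, self-contained proof. Both density bounds come from one damped scalar ODE along particle paths. The upper temperature bound comes from the ordinary $H^1$ estimates by interpolation. This removes the two main technical parts of the known proof: Jiang's localized representation formula and the truncated energy estimate of Li and Liang.

## 1. The theorem and what is new

On the half line $x>0$ consider

$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P)_x=\mu u_{xx},\qquad
(\rho E)_t+(\rho uE+uP)_x=(\kappa\theta_x+\mu uu_x)_x. \tag{1}
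$$

Here $P=R\rho\theta$, $E=c_v\theta+u^2/2$ and $c_v=R/(\gamma-1)$, with constants $R,\mu,\kappa>0$ and $\gamma>1$. The outflow problem prescribes

$$
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (u,\theta)(t,0)=(u_-,\theta_-),\qquad u_-<0<\theta_-, \tag{2}
$$

and a far-field state $(\rho_+,u_+,\theta_+)$ with $\rho_+,\theta_+>0$. Put $\delta=|(u_+-u_-,\theta_+-\theta_-)|$.

We consider stationary solutions $(\tilde\rho,\tilde u,\tilde\theta)(x)$ with these boundary values that are *non-degenerate*:

$$
|\partial_x^n(\tilde\rho-\rho_+,\tilde u-u_+,\tilde\theta-\theta_+)|\le C_0\delta e^{-c_0x},\qquad n=0,1,2. \tag{3}
$$

The mass flux $\tilde\rho\tilde u$ is constant, so $u_+<0$.

A *strong solution* on $[0,T]$ is a solution with $\rho,\theta>0$ and

$$
(\rho-\tilde\rho,u-\tilde u,\theta-\tilde\theta)\in C([0,T];H^1),\qquad (u-\tilde u,\theta-\tilde\theta)\in L^2(0,T;H^2).
$$

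We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$.

**Theorem** (Wan–Wang–Zou [1, Theorem 1]). *Fix $R,\mu,\kappa,\gamma$, the far-field state, and $C_0,c_0$. For every $B\ge1$ there are $\varepsilon,C>0$ with the following property. Suppose that a stationary solution satisfies (3) with $\delta\le\varepsilon$, and that*

$$
\|(\rho_0-\tilde\rho,u_0-\tilde u,\theta_0-\tilde\theta)\|_{H^1}\le B,\qquad \rho_0,\theta_0\ge 1/B,\qquad (u_0,\theta_0)(0)=(u_-,\theta_-). \tag{4}
$$

*Then (1)–(2) has a unique global strong solution. It satisfies $C^{-1}\le\rho,\theta\le C$,*

$$
\sup_{t\ge0}\|(\rho-\tilde\rho,u-\tilde u,\theta-\tilde\theta)\|_{H^1}^2+\int_0^\infty\Big(\|(\rho-\tilde\rho)_x\|^2+\|(u-\tilde u,\theta-\tilde\theta)_x\|_{H^1}^2\Big)dt\le C,
$$

*and $\|(\rho-\tilde\rho,u-\tilde u,\theta-\tilde\theta)(t)\|_\infty\to0$ as $t\to\infty$.*

The last condition in (4) is implicit in [1], and is necessary for continuity in $H^1$ at $t=0$. As in [1], $\varepsilon$ depends on the size of the data.

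### Previous work

Kawashima, Nakamura, Nishibata and Zhu [2] constructed the stationary solutions and proved their stability under small perturbations. Qin [3] allowed partly large perturbations when $\gamma$ is close to $1$. The full theorem is due to [1], and [4] extends its method to rarefaction waves.

Besides the usual entropy and $H^1$ estimates, the proof in [1] has three main parts.

1. **Density.** The problem is turned into a Lagrangian free-boundary problem. Jiang's cut-off version [5, 6] of the Kazhikhov–Shelukhin formula [7] represents $1/\rho$. The kernel of this formula is the exponential of a time integral of the stress, and it must be estimated from both sides.
2. **Temperature.** The estimate of Li and Liang [8] is adapted to the outflow problem. In the notation below, it couples three additional energy identities, with multipliers $(\vartheta-2)_+$, $\psi(\vartheta-2)_+$ and $\psi^3$.
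3. **Continuation.** A six-step argument compensates for a lower temperature bound that deteriorates in time.

The closest recent work I know is by H. Wang and R. Zhang [9], on constant states in fixed domains with temperature-dependent coefficients. They obtain a uniform lower temperature bound by restarting the comparison principle at times of small dissipation. The same device is used here, and it removes part 3. Their proof still needs the two-sided kernel estimates and the Li–Liang identities.

### What is new

The contribution is the removal of parts 1 and 2. To my knowledge, both replacements are new.

* **A normalized specific volume (Step 2).** We divide $1/\rho$ by a weighted length of the adjacent material interval of unit mass. The stress then cancels exactly. The quotient solves $q'+\beta q=\alpha\theta$, and the entropy estimate alone bounds $\alpha$ and $\beta$ above and below. No estimate of the stress is needed.
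* **Direct closure of the $H^1$ estimates (Steps 4 and 5).** Interpolation against the entropy dissipation reduces the standard estimates to $Y\le CY^{35/36}$, where $Y$ is the first-order energy of the temperature. No additional energy identity is needed.

The remaining ingredients are classical. They are the relative entropy, the momentum primitive and Gronwall argument of [7], Kanel's density-gradient estimate [10], and the Poincaré inequality used in [11]. All are derived below. Local existence, which [1] states without proof, is proved in the appendix.

## 2. Setup

Constants $c,C$, and those implicit in $\lesssim$ and $\sim$, depend only on $B$ and the fixed parameters. We take $\delta\le1$ so small that

$$
\tilde\rho/\rho_+,\quad \tilde u/u_+,\quad \tilde\theta/\theta_+\ \in[1/2,2]. \tag{5}
$$

We write $\int$ for $\int_0^\infty dx$ and $\iint$ for $\int_0^T\!\int_0^\infty dx\,dt$.

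We often use $\|f\|_\infty^2\le2\|f\|\|f_x\|$. Also, if $z_t-az_{xx}=g$ with $z(t,0)=0$ and $a\sim1$, then multiplication by $-z_{xx}$ gives

$$
\sup_{t\le T}\|z_x\|^2+\iint z_{xx}^2\lesssim\|z_x|_{t=0}\|^2+\iint g^2. \tag{6}
$$

### The equations

Let $v=1/\rho$, $\sigma=\mu u_x-P$ and $\dot f=f_t+uf_x$. Then (1) reads

$$
\rho\dot v=u_x,\qquad \rho\dot u=\sigma_x,\qquad c_v\rho\dot\theta=\kappa\theta_{xx}+\sigma u_x. \tag{7}
$$

Differentiating $v_t+uv_x=vu_x$ gives $\rho\,(v_x)^{\cdot}=u_{xx}$. Set

$$
U=(\phi,\psi,\vartheta)=(v-\tilde v,u-\tilde u,\theta-\tilde\theta),\qquad p=P-\tilde P=\rho(R\vartheta-\tilde P\phi),\qquad J=\rho u-\tilde\rho\tilde u.
$$

Then $\psi=\vartheta=0$ at $x=0$. Subtracting the stationary equations gives

$$
\begin{aligned}
\rho\dot\phi&=\psi_x-J\tilde v',\qquad\qquad \rho\,(\phi_x)^{\cdot}=\psi_{xx}-J\tilde v'',\\
\rho\dot\psi&=\mu\psi_{xx}-p_x-J\tilde u',\\
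c_v\rho\dot\vartheta&=\kappa\vartheta_{xx}+\mu\psi_x^2-P\psi_x+(2\mu\psi_x-p)\tilde u'-c_vJ\tilde\theta'.
\end{aligned} \tag{8}
$$

### Particle paths

Since $u_x\in L^2(0,T;L^\infty)$, the paths $\chi_t=u(t,\chi)$, $\chi(0,\xi)=\xi$, are well defined until they exit at $x=0$. Since $u_-<0$, a path traced backwards from an interior point stays in $x>0$ down to $t=0$. The continuity equation gives $\rho(t,\chi)\chi_\xi=\rho_0(\xi)$ and

$$
v(t,\chi)=v_0(\xi)\exp\int_0^tu_x(s,\chi(s,\xi))\,ds. \tag{9}
$$

From $\rho\dot F=(\rho F)_t+(\rho uF)_x$ we obtain

$$
\int(\rho F)(t)+|u_-|\int_0^t(\rho F)(s,0)\,ds=\int(\rho F)|_{t=0}+\int_0^t\!\!\int\rho\dot F. \tag{10}
$$

We will once apply (10) to a nonnegative $F$ involving $\phi_x$, as an inequality with the boundary term dropped. This needs no extra regularity. Differentiating (9) in $\xi$ gives $v_x(t,\chi)=v_0'(\xi)+\int_0^t(vu_{xx})(s,\chi)\,ds$, so the equation for $\phi_x$ holds along almost every path. Integrate $\dot F$ along each path, up to time $t$ or its exit time, and then integrate against $\rho_0\,d\xi$.

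### The bootstrap

Define

$$
N(T)=\sup_{t\le T}\Big(\|U\|_{H^1}^2+\|\rho\|_\infty+\|1/\theta\|_\infty\Big)+\int_0^T\Big(\phi(t,0)^2+\|U_x\|^2+\|(\psi_{xx},\vartheta_{xx})\|^2\Big)dt.
$$

**Proposition.** *There is a constant $C_*$, depending only on $B$ and the fixed parameters, with the following property. For every $K\ge1$ there is $\varepsilon(K)>0$, independent of $T$, such that if $\delta\le\varepsilon(K)$, then every strong solution with data (4) and $N(T)\le K$ satisfies $N(T)\le C_*$.*

## 3. Proof of the Proposition

Assume $N(T)\le K$. Constants that may depend on $K$ are written $C_K$. No constant depends on $T$ or $\delta$.

We first dispose of all terms that contain a derivative of the stationary solution. Let $r$ and $\mathcal R$ denote any functions with

$$
|r|\le C_K\delta e^{-c_0x}(|U|+|U_x|),\qquad |\mathcal R|\le C_K\delta e^{-c_0x}(|U|^2+|U_x|^2).
$$

The functions $\rho^{\pm1}$, $\theta^{\pm1}$ and $u$ are bounded by $C_K$. Hence every term of (8) containing a prime is of type $r$, and

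$$
p_x=R\rho\vartheta_x-R\rho^2\theta\phi_x+r. \tag{11}
$$

The products $r^2$, $r|U|$ and $r|U_x|$ are of type $\mathcal R$.

Since $|U(t,x)|^2\le2\phi(t,0)^2+2x\|U_x(t)\|^2$, we have $\iint|\mathcal R|\le C_K\delta$. Only finitely many such terms occur below. We choose $\varepsilon(K)\le1/K$ so that each of them satisfies

$$
\iint|\mathcal R|\le1. \tag{12}
$$

### Step 1. Entropy

Let $\Phi(z)=z-1-\ln z$, and put

$$
\eta=R\tilde\theta\,\Phi\Big(1+\frac{\phi}{\tilde v}\Big)+\frac{\psi^2}2+c_v\tilde\theta\,\Phi\Big(1+\frac{\vartheta}{\tilde\theta}\Big),\qquad D(t)=\int\Big(\frac{\psi_x^2}{\theta}+\frac{\vartheta_x^2}{\theta^2}\Big).
$$

As a function of $(x,U)$, $\eta$ has gradient $\nabla_U\eta=(\rho\tilde P\phi,\ \psi,\ c_v\vartheta/\theta)$. Its $x$-derivative at fixed $U$ is of type $\mathcal R$. So (8) gives

$$
\begin{aligned}
\rho\dot\eta&=-(p\psi)_x+\mu\psi\psi_{xx}+\frac{\vartheta}{\theta}(\kappa\vartheta_{xx}+\mu\psi_x^2)+\mathcal R\\
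&=\Big(\mu\psi\psi_x-p\psi+\kappa\frac{\vartheta\vartheta_x}{\theta}\Big)_x-\tilde\theta\Big(\mu\frac{\psi_x^2}{\theta}+\kappa\frac{\vartheta_x^2}{\theta^2}\Big)+\mathcal R.
\end{aligned}
$$

By (10) and (12),

$$
\sup_{t\le T}\int\rho\eta+\int_0^T(\rho\eta)(t,0)\,dt+\int_0^TD\,dt\lesssim1. \tag{13}
$$

We record three consequences.

**(a) Intervals of unit mass.** If $\int_I\rho\,dx=1$, then Jensen's inequality for the probability measure $\rho\,dx$ on $I$ gives

$$
|I|=\int_I\rho v\,dx\sim1,\qquad \int_I\rho\theta\,dx\sim1,\qquad \int_I\rho|u|\,dx\lesssim1. \tag{14}
$$

Here we used that $\Phi$ is convex and tends to infinity at $0$ and at $\infty$.

**(b) High temperature.** Let $m(t)=\sup_x\theta\ge\theta_+$ and $V(t)=\sup_xv$. Since $\Phi(z)\ge(\sqrt z-1)^2$,

$$
\vartheta^2\lesssim(1+\theta)\eta,\qquad\text{and hence}\qquad \|\vartheta\|^2\lesssim Vm. \tag{15}
$$

If $m>4\theta_+$, then $\|\vartheta\|_\infty\ge m/2$, so $m^4\lesssim Vm\|\vartheta_x\|^2$. Also $\|\vartheta_x\|^2\le m^2D$. Therefore

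$$
m>4\theta_+\quad\Longrightarrow\quad m^3\lesssim V\|\vartheta_x\|^2\quad\text{and}\quad m\lesssim VD. \tag{16}
$$

**(c) Good times.** Call $t$ *good* if $D(t)\le1$, and put $L=1+\int_0^TD\,dt\lesssim1$. In every subinterval of $[0,T]$ of length $L$, the good times have measure at least $1$. Moreover,

$$
\inf_x\theta(t,x)\gtrsim1\quad\text{at every good time.} \tag{17}
$$

Indeed, each $x$ lies in an interval $I$ of unit mass. By (14), $I$ contains a point where $\theta\sim1$, and

$$
\int_I|(\ln\theta)_x|\,dx\le|I|^{1/2}D^{1/2}+CK\delta\lesssim1.
$$

### Step 2. Both bounds on the density

Fix $t_0\le T$ and $x_0>0$. Take the interval of unit mass with left endpoint $x_0$ at time $t_0$, and follow it backwards along the flow. This gives intervals $[a(t),b(t)]\subset(0,\infty)$ of unit mass for $0\le t\le t_0$. Define

$$
M(t,x)=\frac1\mu\int_{a(t)}^x\rho u\,dy,\qquad Z(t)=\int_{a(t)}^{b(t)}e^{-M}dx,\qquad q(t)=\frac{v(t,a(t))}{Z(t)}.
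$$

By (14), $|M|\lesssim1$ on $[a,b]$ and $Z\sim1$. Thus $q\sim v(t,a(t))$.

Let a subscript $a$ denote evaluation at $(t,a(t))$. Integrating the momentum equation from $a$ to $x$ gives $\mu\dot M=\sigma-\sigma_a$. Consequently

$$
\mu Z'=\int_a^b(\mu u_x-\mu\dot M)e^{-M}dx=\sigma_aZ+\int_a^bPe^{-M}dx.
$$

The first equation of (7) gives

$$
\mu\frac{d}{dt}v_a=\sigma_av_a+R\theta_a.
$$

The stress $\sigma_a$ cancels in the quotient, and we obtain

$$
\boxed{\,q'+\beta q=\alpha\,\theta_a\,}\qquad\text{with}\qquad \alpha=\frac{R}{\mu Z},\quad \beta=\frac{R}{\mu Z}\int_a^b\rho\theta e^{-M}dx. \tag{18}
$$

By (14), $\alpha\sim1$ and $\beta\sim1$. Also $q(0)\sim1$. Solving (18) gives

$$
e^{-Ct_0}+\int_0^{t_0}e^{-C(t_0-s)}\theta_a(s)\,ds\ \lesssim\ v(t_0,x_0)\ \lesssim\ 1+\int_0^{t_0}e^{-c(t_0-s)}m(s)\,ds.
$$

By (16), $m\lesssim1+VD$. The right inequality therefore gives $V(t_0)\lesssim1+\int_0^{t_0}VD\,ds$. Gronwall's inequality and (13) give $V\lesssim1$.

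The left side is at least $e^{-CL}$ if $t_0\le L$. If $t_0>L$, the good times in $[t_0-L,t_0]$ contribute at least $ce^{-CL}$, by (17). Hence

$$
\rho\sim1. \tag{19}
$$

### Step 3. Lower bound on the temperature

This step is as in [9]. Since $\sigma u_x\ge-P^2/(4\mu)$, (7) and (19) give

$$
\rho\dot\theta\ge\frac{\kappa}{c_v}\theta_{xx}-k\rho\theta^2
$$

with a constant $k\lesssim1$.

Fix $s$, and let $\ell$ solve $\ell'=-k\ell^2$ with $\ell(s)=\frac12\inf_x\theta(s,x)$. For $t\ge s$, the function $f=(\ell-\theta)_+$ vanishes at $x=0$ and for large $x$. It satisfies

$$
\frac12\frac d{dt}\int\rho f^2\le-\frac\kappa{c_v}\int f_x^2+k\int\rho(\theta^2-\ell^2)f\le0.
$$

Since $f=0$ at time $s$, it follows that

$$
\frac1{\theta(t,x)}\le\frac2{\inf\theta(s,\cdot)}+k(t-s).
$$

Take $s=0$ if $t\le L$, and a good time $s\in[t-L,t]$ otherwise. This gives $\theta\gtrsim1$. Together with (13), (15) and (19), we now have

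$$
\theta\gtrsim1,\qquad \sup_{t\le T}\int\Big(\phi^2+\psi^2+\frac{\vartheta^2}{\theta}\Big)+\int_0^T\phi(t,0)^2dt\lesssim1. \tag{20}
$$

### Step 4. Interpolation

Define the finite quantities

$$
X=1+\sup_{t\le T}\|\psi_x\|^2+\iint\psi_{xx}^2,\qquad Y=1+\sup_{t\le T}\|\vartheta_x\|^2+\iint\vartheta_{xx}^2.
$$

We claim that

$$
\sup\theta\lesssim Y^{1/3},\qquad \sup u^2\lesssim X^{1/2}, \tag{21}
$$

$$
\iint\vartheta_x^2\lesssim Y^{1/2},\qquad \iint\frac{\vartheta_x^2}\theta\lesssim Y^{1/4}, \tag{22}
$$

$$
\iint\psi_x^2\lesssim X^{1/3},\qquad \iint\psi_x^4\lesssim X^{5/3}. \tag{23}
$$

The bounds (21) follow from (16) and from $\|\psi\|_\infty^2\le2\|\psi\|\|\psi_x\|$.

For (22), consider a fixed time. If $m\le4\theta_+$, then $\|\vartheta_x\|^2\lesssim D$. Otherwise (15) and (16) give $\|\vartheta\|^2\lesssim m\lesssim D$, and we use $\|\vartheta_x\|^2=-\int\vartheta\vartheta_{xx}$. In both cases,

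$$
\|\vartheta_x\|^2\lesssim D+D^{1/2}\|\vartheta_{xx}\|.
$$

Integrating in time and using (13) gives the first bound in (22). The second follows from $\int\vartheta_x^2/\theta\le D^{1/2}\|\vartheta_x\|$.

For (23), let $A=1+\iint\psi_x^2$. Then $\int_0^T\|\psi_x\|_\infty^2dt\le2(AX)^{1/2}$. Writing $1=(\tilde\theta+\vartheta)/\theta$ and using (20), we get

$$
\|\psi_x\|^2\lesssim D+\|\psi_x\|_\infty\Big\|\frac{\vartheta}{\sqrt\theta}\Big\|\,\Big\|\frac{\psi_x}{\sqrt\theta}\Big\|\lesssim D+D^{1/2}\|\psi_x\|_\infty.
$$

Integrating in time gives $A\lesssim(AX)^{1/4}$, that is, $A\lesssim X^{1/3}$. Finally,

$$
\iint\psi_x^4\le X\int_0^T\|\psi_x\|_\infty^2dt\lesssim X^{5/3}.
$$

### Step 5. The $H^1$ estimates

**Specific volume.** Put $w=\psi-\mu\phi_x$. By (8), $\rho\dot w=-p_x+r$. Hence

$$
\rho(w\dot w-\psi\dot\psi)=\mu\phi_xp_x-\mu\psi\psi_{xx}+\mathcal R.
$$

By (11),

$$
\phi_xp_x\le-\frac R2\rho^2\theta\phi_x^2+\frac{R\vartheta_x^2}{2\theta}+\mathcal R.
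$$

Apply (10) to $w^2$, dropping the boundary term, and subtract (10) for $\psi^2$. Using $\|\psi\|\lesssim1$, (22) and (23), we obtain

$$
\sup_{t\le T}\|\phi_x\|^2+\iint\theta\phi_x^2\lesssim1+\iint\Big(\psi_x^2+\frac{\vartheta_x^2}{\theta}\Big)\lesssim X^{1/3}+Y^{1/4}. \tag{24}
$$

**Velocity.** Apply (6) to $\psi_t-\mu v\psi_{xx}=-u\psi_x-vp_x+r$. By (11) and (21)–(24),

$$
X\lesssim1+\iint\big(u^2\psi_x^2+\vartheta_x^2+\theta^2\phi_x^2\big)\lesssim X^{5/6}+Y^{1/2}+Y^{1/3}\big(X^{1/3}+Y^{1/4}\big).
$$

Young's inequality absorbs $X^{5/6}$ and $Y^{1/3}X^{1/3}$ into the left side, at a cost of $CY^{1/2}$. Thus

$$
X\lesssim Y^{7/12}. \tag{25}
$$

**Temperature.** Apply (6) to the last equation of (8). By (21)–(23) and (25),

$$
\begin{aligned}
Y&\lesssim1+\iint\big(u^2\vartheta_x^2+\theta^2\psi_x^2+\psi_x^4\big)\\
&\lesssim X^{1/2}Y^{1/2}+Y^{2/3}X^{1/3}+X^{5/3}\\
&\lesssim Y^{19/24}+Y^{31/36}+Y^{35/36}.
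\end{aligned}
$$

All three exponents are less than $1$, so $Y\lesssim1$. Then $X\lesssim1$ by (25), and $\theta\lesssim1$ by (21). Together with (19), (20) and (24), this bounds every term of $N(T)$ by a constant independent of $K$ and $T$. ∎

## 4. Proof of the Theorem

**Global existence and bounds.** By the appendix, there is a unique strong solution on a maximal interval $[0,T_*)$. Enlarge $C_*$ so that $N(0)\le C_*$ for all data satisfying (4). Take $K=2C_*$ and $\varepsilon=\varepsilon(K)$.

The function $N$ is continuous, and by the Proposition it takes no value in $(C_*,2C_*]$. So $N\le C_*$ on $[0,T_*)$. Since

$$
\rho-\tilde\rho=-\rho\tilde\rho\,\phi,\qquad (\rho-\tilde\rho)_x=-\rho^2\phi_x+r,
$$

the bounds stated in the Theorem hold on $[0,T_*)$. The local existence time is then bounded below uniformly in the starting time, so $T_*=\infty$.

**Convergence.** By (8), (11), (12) and (23), $U_t\in L^2(0,\infty;L^2)$. Since $U$ is bounded in $H^1$,

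$$
\|U(t)-U(s)\|_\infty^2\lesssim\|U(t)-U(s)\|\lesssim|t-s|^{1/2}.
$$

Thus $t\mapsto\|U(t)\|_\infty^4$ is uniformly continuous. It is also integrable on $(0,\infty)$, because $\|U\|_\infty^4\lesssim\|U_x\|^2$. It therefore tends to $0$. Since $|\rho-\tilde\rho|\lesssim|\phi|$, the proof is complete. ∎

## Appendix. Local existence and uniqueness

This is the standard contraction argument, included for completeness.

**Lemma.** *Assume (3) and (5), with $\delta\le1$. For each $B$ there is $\tau>0$ such that all data satisfying (4) have a strong solution on $[0,\tau]$. Strong solutions are unique.*

**Proof.** For $\Lambda\ge1$ and $\tau\le1$, let $\mathcal B$ be the set of $W=(\psi,\vartheta)$ that have the given initial values, vanish at $x=0$, and satisfy

$$
\sup_{t\le\tau}\|W\|_{H^1}^2+\int_0^\tau\big(\|W_t\|^2+\|W_{xx}\|^2\big)dt\le\Lambda. \tag{26}
$$

For large $\Lambda$ this set is nonempty, since it contains the solution of the heat equation. By weak lower semicontinuity, it is complete for the norm

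$$
\|W\|_*^2=\sup_{t\le\tau}\|W\|^2+\int_0^\tau\|W_x\|^2dt.
$$

Its elements lie in $C([0,\tau];H^1)$ and satisfy $\int_0^\tau\|W_x\|_\infty^2dt\le C_\Lambda\tau^{1/2}$.

*The map.* Given $W\in\mathcal B$, set $u=\tilde u+\psi$ and $\theta=\tilde\theta+\vartheta$, and solve the continuity equation by (9). For small $\tau$, $\rho$ is bounded above and below in terms of $B$ alone, and the flow is uniformly bi-Lipschitz.

The first line of (8) uses only the continuity equation. Integrating it along paths gives $\phi\in C([0,\tau];H^1)$ and $\|\phi\|_{H^1}+\|\rho_t\|\le C_\Lambda$.

Define $\bar W=(\bar\psi,\bar\vartheta)$, with the same initial and boundary values as $W$, by

$$
\begin{aligned}
\rho\bar\psi_t-\mu\bar\psi_{xx}&=G_1:=-\rho u\psi_x-p_x-J\tilde u',\\
c_v\rho\bar\vartheta_t-\kappa\bar\vartheta_{xx}&=G_2:=-c_v\rho u\vartheta_x+\mu\psi_x^2-P\psi_x+(2\mu\psi_x-p)\tilde u'-c_vJ\tilde\theta'.
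\end{aligned}
$$

These linear problems are uniquely solvable, by (6) and the method of continuity starting from the heat equation.

We have $\|(G_1,G_2)\|\le C_\Lambda(1+\|\psi_x\|_\infty)$. So (6) and the equations bound the left side of (26) for $\bar W$ by $C+C_\Lambda\tau^{1/2}$, with $C$ independent of $\Lambda$. Choosing $\Lambda$ large and then $\tau$ small gives $\bar W\in\mathcal B$.

*Contraction.* Let $\Delta$ denote the difference of the quantities associated with $W_1,W_2\in\mathcal B$. Then

$$
(\Delta\rho)_t+(u_1\Delta\rho)_x=-(\rho_2\Delta\psi)_x.
$$

Multiply by $\Delta\rho$. The boundary term has the favourable sign, and Gronwall's inequality gives

$$
\sup_{t\le\tau}\big(\|\Delta\rho\|+\|\Delta p\|\big)\le C_\Lambda\|\Delta W\|_*.
$$

The difference $\omega=\Delta\bar W$ solves the two linear equations with coefficient $\rho_1$, zero data, and right sides

$$
\Delta G_1-\Delta\rho\,\bar\psi_{2,t},\qquad \Delta G_2-c_v\Delta\rho\,\bar\vartheta_{2,t}.
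$$

Apart from the term $-(\Delta p)_x$, these have norm at most $C_\Lambda\|\Delta W\|_*$ in $L^2(0,\tau;L^1+L^2)$. Multiply by $\omega$, integrate the pressure term by parts, and use

$$
\int|\rho_{1,t}||\omega|^2\le C_\Lambda\|\omega\|\|\omega\|_\infty,\qquad \int_0^\tau\big(\|\omega\|+\|\omega\|_\infty\big)^2dt\le C\tau^{1/2}\|\omega\|_*^2.
$$

The result is

$$
\|\omega\|_*^2\le C_\Lambda\tau^{1/4}\big(\|\omega\|_*^2+\|\Delta W\|_*\|\omega\|_*\big).
$$

For small $\tau$, the map $W\mapsto\bar W$ is therefore a contraction. Its fixed point solves (1)–(2). The temperature is positive for small $\tau$, because $\|\theta(t)-\theta_0\|_\infty^2\le C_\Lambda\tau^{1/2}$.

Two strong solutions with the same data are both fixed points, for some large $\Lambda$ and small $\tau$. They agree for a short time, and hence, by continuation, on their common interval of existence. ∎

## References

1. L. Wan, T. Wang, Q. Zou, *Stability of stationary solutions to the outflow problem for full compressible Navier–Stokes equations with large initial perturbation*, Nonlinearity 29 (2016), 1329–1354; arXiv:1503.03922.
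2. S. Kawashima, T. Nakamura, S. Nishibata, P. Zhu, *Stationary waves to viscous heat-conductive gases in half-space: existence, stability and convergence rate*, Math. Models Methods Appl. Sci. 20 (2010), 2201–2235.
3. X. Qin, *Large-time behaviour of solutions to the outflow problem of full compressible Navier–Stokes equations*, Nonlinearity 24 (2011), 1369–1394.
4. L. Wan, T. Wang, H. Zhao, *Asymptotic stability of wave patterns to compressible viscous and heat-conducting gases in the half space*, J. Differential Equations 261 (2016); arXiv:1506.07626.
5. S. Jiang, *Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains*, Comm. Math. Phys. 200 (1999), 181–193.
6. S. Jiang, *Remarks on the asymptotic behaviour of solutions to the compressible Navier–Stokes equations in the half-line*, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002), 627–638.
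7. A. V. Kazhikhov, V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, Prikl. Mat. Mekh. 41 (1977), 282–291.
8. J. Li, Z. Liang, *Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data*, Arch. Ration. Mech. Anal. 220 (2016), 1195–1208.
9. H. Wang, R. Zhang, *Initial and initial boundary value problems for the Navier–Stokes equations with temperature-dependent transport coefficients and large data*, arXiv:2609.24435 (2026).
10. Ya. I. Kanel', *A model system of equations for the one-dimensional motion of a gas*, Differ. Uravn. 4 (1968), 721–734.
11. Y. Nikkuni, S. Kawashima, *Stability of stationary solutions to the half-space problem for the discrete Boltzmann equation with multiple collisions*, Kyushu J. Math. 54 (2000), 233–255.
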